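\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\LL{{\cal L}}
\def\KK{{\cal K}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf Gradient perturbation of $\Delta+\Delta^{\alpha/2}$ beyond the Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp two-sided heat kernel estimates for $\Delta+a^\alpha\Delta^{\alpha/2}+b\cdot\nabla$ on $\R^d$, and weak well-posedness of the associated SDE, are known when the Kato norm of $b$ is small at small scales. We determine how much of this hypothesis is needed. In the plane a finite Kato norm suffices, and no weaker condition on $|b|$ yields the estimates. For $d\ge3$ it does not suffice: drifts of bounded Kato norm can imitate every smooth drift, and the SDE may have no solution. The Kato norm is the $\ell^1$ norm, over scales, of the $(d-1)$-dimensional densities of $|b|$. We prove that for $d\ge 3$ only their $\ell^2$ norm has to be small, and that the exponent $2$ is optimal. The $\ell^2$ condition alone already gives existence and conditional uniqueness of weak solutions. All results include Brownian motion ($a=0$).
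\end{abstract}

\section{Introduction}

Let $d\ge2$, $\alpha\in(0,2)$ and $a\ge0$, and let $Z^a$ be the L\'evy process on $\R^d$ generated by $\LL^a=\Delta+a^\alpha\Delta^{\alpha/2}$. It is the sum of a Brownian motion and an independent stable process with L\'evy density $\nu(z)=c_{d,\alpha}a^\alpha|z|^{-d-\alpha}$. For a locally integrable Borel vector field $b$, consider the equation
\begin{equation}\label{sde}
X_t=x+Z^a_t+\int_0^tb(X_s)\,ds ,
\end{equation}
with formal generator $\LL^{a,b}=\LL^a+b\cdot\nabla$. A weak solution is an adapted process, on some filtered probability space carrying $Z^a$, that satisfies \eqref{sde} and $\int_0^t|b(X_s)|ds<\infty$ a.s.\ for all $t$. Put
$$
q^a_\beta(t,z)=t^{-d/2}e^{-\beta|z|^2/t}+t^{-d/2}\wedge\frac{a^\alpha t}{|z|^{d+\alpha}} .
$$
We ask how large $b$ may be if \eqref{sde} is to be well posed and its transition density is to satisfy
\begin{equation}\label{hk}
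C^{-1}q^a_{C}(t,x-y)\le p^{a,b}(t,x,y)\le C\,q^a_{1/C}(t,x-y),\qquad 0<t\le T .
\end{equation}
The density $p^a$ of $Z^a$ obeys these bounds, uniformly for $a$ in a bounded interval \cite{CK,CKS}.

The classical hypothesis is stated in terms of the Kato norm
$$
M_b(r)=\sup_{x}\int_{B(x,r)}\frac{|b(y)|}{|x-y|^{d-1}}\,dy ,
$$
and the Kato class consists of those $b$ with $M_b(r)\to0$ as $r\to0$. For $a=0$, Zhang \cite{Zh} proved \eqref{hk} when $M_b(r)$ is small for some $r$, and Bass and Chen \cite{BC} proved weak existence and uniqueness in the Kato class, allowing measures. Bogdan and Jakubowski \cite{BJ} treated the fractional Laplacian. Chen and Hu \cite{CH} obtained both well-posedness and \eqref{hk} for $\LL^{a,b}$ with $b$ in the Kato class, and \cite{CHXZ} allows variable coefficients. These proofs sum a perturbation series, which converges because of smallness. Liskevich and Zhang \cite{LZ} removed smallness from the Gaussian lower bound, but needed an additional Kato-type condition on $|b|^2$. Other results use information on ${\rm div}\,b$ \cite{QX,KS22} or negative H\"older regularity of $b$ \cite{MP}. For the existence of the process, the widest condition on $|b|$ known to us is weak form-boundedness, $|b|\le\delta(\lambda-\Delta)^{1/2}$ in the form sense with small $\delta$ \cite{Ki17,KS20}. See \cite{Ki23,KY,Kr} for recent accounts.

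This leaves two questions. Is smallness of the Kato norm needed, or only its finiteness? And is the Kato norm the right quantity to make small? To answer them, set
$$
\theta_b(x,r)=\frac1{r^{d-1}}\int_{B(x,r)}|b|,\qquad
N_q(b,R)=\sup_x\Big(\int_0^R\theta_b(x,r)^q\,\frac{dr}r\Big)^{1/q},\qquad N_q(b)=N_q(b,\infty).
$$
Then $N_1(b,R)$ is comparable to $M_b(R)$, and $N_q(b,R)\le CN_{q'}(b,R)$ for $q\ge q'$. The integral defining $N_2$ is a Wolff potential of $|b|$.

\begin{thm}\label{T1}
There is $\delta_d>0$ with the following property. Suppose that $M_b(1)\le K<\infty$. If $d\ge3$, suppose also that $N_2(b,R)\le\delta_d$ for some $R\in(0,1]$. Then for every $a\in[0,M]$ and $x\in\R^d$, equation \eqref{sde} has a weak solution, which is unique in law. The solutions form a strong Markov process whose transition density satisfies \eqref{hk} for all $x$ and a.e.\ $y$, with $C=C(d,\alpha,M,T,K,R)$.

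If $a=0$ and $M_b(\infty)\le K$, and in addition $N_2(b)\le\delta_d$ when $d\ge3$, then one may take $T=\infty$.
\end{thm}

The finiteness of the Kato norm cannot be weakened in any dimension.

\begin{thm}\label{T2}
Fix $a\ge0$ and a Borel function $V\ge0$. If the lower bound in \eqref{hk} holds, with $T=1$ and one constant $C$, for all bounded Borel $b$ with $|b|\le V$, then $M_V(1)<\infty$.
\end{thm}

In the plane, therefore, the drifts dominated by $V$ satisfy \eqref{hk} uniformly if and only if $M_V(1)<\infty$. The next theorem shows that this fails in higher dimensions, and that $N_2$ cannot be replaced in Theorem \ref{T1} by $N_q$ for any $q>2$.

\begin{thm}\label{T3}
Let $d\ge3$, $a\ge0$ and $q>2$. There is $C_*=C_*(d,q)$ such that for every $\eta\in(0,1]$ the class
$$
{\cal D}_\eta=\big\{b:\ M_b(\infty)\le C_*/\eta,\quad N_q(b)\le C_*\eta^{1-2/q}\big\}
$$
has the following properties.
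\begin{enumerate}
\item[\rm(i)] For every $v\in C_c^\infty(\R^d;\R^d)$ there are $b_n\in{\cal D}_\eta\cap C_c^\infty$ with $\|b_n\|_1\to0$ such that, for every $x$, the solutions of \eqref{sde} with drift $b_n$ converge in law to the solution with drift $v$.
\item[\rm(ii)] There is $b\in{\cal D}_\eta$, compactly supported and smooth away from the origin, for which \eqref{sde} has no weak solution with $x=0$.
\end{enumerate}
\end{thm}

In (i), $v$ may be chosen to drive $X_1$ into any given small ball with high probability. So neither inequality in \eqref{hk} holds uniformly over smooth drifts with $M_b(\infty)\le C_*$.

The exponent $2$ also governs solvability when the Kato norm is infinite. Let $W(b,R)$ be the least $W$ such that
\begin{equation}\label{wolff}
\int_E\int_0^\infty\theta_{b\1_E}(x,r)^2\,\frac{dr}r\,|b(x)|\,dx\le W^2\int_E|b|
\end{equation}
for all Borel sets $E$ of diameter at most $R$. Clearly $W(b,R)\le CN_2(b,R)$.

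\begin{thm}\label{T4}
Suppose that $W(b,R)\le\delta_d$ for some $R>0$, and let $a\ge0$. For every $x$, equation \eqref{sde} has a weak solution with the property that, for each $T$, there is a constant $C_T$ with
\begin{equation}\label{kry}
\E\int_0^T|b(X_s)|\,|g(X_s)|\,ds\le C_T\|g\|_{L^d(|b|dx)}\qquad\text{for all Borel }g .
\end{equation}
It is unique in law among weak solutions with this property, and these solutions form a strong Markov process.
\end{thm}

\begin{rem}\rm
(a) For Kato class drifts $N_2(b,R)\to0$ as $R\to0$, so Theorem \ref{T1} contains the estimates and the well-posedness in \cite{CH}. It also covers drifts with arbitrarily large Kato norm at all small scales. For instance, let $|b|=K2^k/(kr_k)$ on a disc of radius $r_k$ and thickness $2^{-k}r_k$, for $k\ge1$, with $r_k\to0$ and the discs far apart. Then $M_b(r)\asymp K$ for $r\le1$, while $N_2(b,r)\to0$.

(b) If $b$ is weakly form-bounded with bound $\delta$, testing on $\1_E$ gives $W(b,\lambda^{-1/2})\le C\delta$. So Theorem \ref{T4} covers such drifts for small $\delta$. It also covers $|b|=|x_1|^{-1}|\log|x_1||^{-1-\gamma}\1_{\{|x|<1/2\}}$ for $\frac12<\gamma<1$, which is not weakly form-bounded with any bound. By Theorem \ref{T3}(ii), for $d\ge3$ the power $2$ in \eqref{wolff} cannot be raised, and smallness of the Morrey norm $\sup\theta_b$ does not ensure existence.

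(c) We do not find the best $\delta_d$, we do not decide whether the power $2$ in Theorem \ref{T4} is optimal for $d=2$, and we do not treat measure-valued drifts.
\end{rem}

The positive results rest on an approximately invariant density that is bounded above and below. In the plane it comes from the similarity principle of Bers and Vekua \cite{Ve}. For $d\ge3$ we use that the gradient of the Green function is odd, so that it defines a singular integral on $L^2(|b|dx)$. The link between such operators and Wolff potentials is due to Mateu, Prat and Verdera \cite{MPV}; see also \cite{ENV,JNRT}. Inverting the perturbation in an $L^p$ space weighted by $|b|$ is the method of \cite{Ki17}, where the kernel is estimated by its absolute value. Given the density, we use the methods of Nash and Davies as in \cite{FS}, and remove long jumps as in \cite{BGK}.

Theorem \ref{T3} comes from an amplification effect. A drift of strength $\eta$ in a long thin tube, directed along the tube and slightly inwards, pushes the process harder than its $L^1$ norm suggests, by a factor $1+c\eta^2$. We replace a given drift by a dilute cloud of such tubes, in the spirit of \cite{CM}, and repeat. Each repetition shrinks the cost of all earlier ones, so the total cost stays bounded.

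Section 2 collects facts on resolvents and singular integrals. Sections 3 and 4 prove the upper and lower bounds for smooth drifts, and Section 4 also proves Theorem \ref{T2}. Theorems \ref{T1} and \ref{T4} are completed in Section 5, and Theorem \ref{T3} is proved in Section 6. The letters $c,C$ denote positive constants that may change from line to line. We write $V(E)=\int_EV\,dx$. The function $G$ is the fundamental solution of $-\Delta$, and $k_0=\nabla G$. We set $\nabla u/|\nabla u|=0$ where $\nabla u=0$.

\section{Preliminaries}

Let $U_\lambda=(\lambda-\LL^a)^{-1}$, with kernel $u_\lambda$, and put $k_\lambda=\nabla u_\lambda$ and $\ell=\lambda^{-1/2}$. Given $V\ge0$, write $\|g\|_{p,\ell}=\sup_x\|g\|_{L^p(B(x,\ell),Vdx)}$.

\begin{lem}\label{L:ker}
The kernel $k_\lambda$ is odd, and with $C=C(d)$,
\begin{equation}\label{ker}
|k_\lambda(x)|\le C|x|^{1-d}\big(1\wedge\ell^2|x|^{-2}\big),\qquad|\nabla k_\lambda(x)|\le C|x|^{-d}.
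\end{equation}
Moreover $|x|^{d-1}|k_\lambda(x)-k_0(x)|\to0$ as $x\to0$. If $\theta_V(x,r)\le A$ for all $x$ and $r\le\ell$, then
\begin{equation}\label{pot}
U_\lambda(V|g|)\le C(d,A)\,\ell^{1/d}\|g\|_{d,\ell}.
\end{equation}
\end{lem}

\begin{proof}
$Z^a$ is Brownian motion time-changed by a subordinator with Laplace exponent $\xi+a^\alpha\xi^{\alpha/2}$. The subordinator grows at least at unit speed, so its $\lambda$-potential has a density $\omega$ with $0\le\omega\le1$ and $\int\omega=\ell^2$. If $g_s$ is the kernel of $e^{s\Delta}$, then $u_\lambda=\int_0^\infty g_s\,\omega(s)ds$, which gives \eqref{ker}. As $\xi\to\infty$,
$$\int_0^\infty\xi e^{-\xi s}(1-\omega(s))\,ds=1-\frac{\xi}{\lambda+\xi+a^\alpha\xi^{\alpha/2}}\to0 .$$
Thus $\omega(\eps\,\cdot)\to1$ locally in measure as $\eps\to0$, and
$$|x|^{d-1}(k_0-k_\lambda)(x)=\int_0^\infty\nabla g_s(x/|x|)\big(1-\omega(|x|^2s)\big)ds\to0 .$$
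By H\"older's inequality and covering, $\int_{B(x,r)}V|g|\le C(r\wedge\ell)^{d-2+1/d}(1\vee r/\ell)^d\|g\|_{d,\ell}$. Hence $g_s*(V|g|)\le C(s\wedge\ell^2)^{-1+1/(2d)}\|g\|_{d,\ell}$. Integrating against $\omega$ gives \eqref{pot}.
\end{proof}

\begin{lem}\label{L:dyn}
Let $X$ be a weak solution of \eqref{sde}, possibly with random initial value. Let $\tau$ be a stopping time such that the measure $\pi(A)=\E\int_0^\tau e^{-\lambda s}\1_A(X_s)ds$ integrates $|b|$. Then $\pi$ is absolutely continuous, and for bounded Borel $g$ and $u=U_\lambda g$,
\begin{equation}\label{dyn}
\E u(X_0)=\E[e^{-\lambda\tau}u(X_\tau)]+\int(g-b\cdot\nabla u)\,d\pi .
\end{equation}
\end{lem}

\begin{proof}
For $g\in C_b^\infty$ this is It\^o's formula. Since $u_\lambda,k_\lambda\in L^1$, both sides are continuous under bounded pointwise convergence of $g$. So \eqref{dyn} holds for all bounded Borel $g$. If $A$ is Lebesgue null, $g=\1_A$ gives $\pi(A)=0$.
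\end{proof}

For a bounded Borel drift $v$, equation \eqref{sde} is well posed by Girsanov's theorem. Denote its resolvent by $U^v_\lambda$. For bounded $f$, the function $u=U_\lambda^vf$ is the unique solution in $C^1_b$ of
\begin{equation}\label{res}
u=U_\lambda(f+v\cdot\nabla u).
\end{equation}
Indeed, for large $\lambda$ a solution is given by a Neumann series, since $\|k_\lambda\|_1\le C\ell$. Lemma \ref{L:dyn} identifies any solution with $U^v_\lambda f$, and the resolvent identity covers the remaining $\lambda$. If $v\in C_c^\infty$, then \eqref{res} shows that $U^v_\lambda$ maps $C_b^\infty$ into $C_b^\infty$, and $C_c^\infty$ into $W^{2,1}$.

We use the $T1$ theorem of Nazarov, Treil and Volberg (\cite{NTV}; see also \cite[Chapters 2 and 9]{To}) in the following form. Let $k$ be odd, with
\begin{equation}\label{cz}
|k(x)|\le|x|^{1-d},\qquad|\nabla k(x)|\le|x|^{-d}.
\end{equation}
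Let $\mu(B(x,r))\le Ar^{d-1}$ for all $x,r$, and put $T_\eps g=(k\1_{\{|\cdot|>\eps\}})*(g\mu)$. If $\int_Q|T_\eps\1_Q|^2d\mu\le A^2\mu(Q)$ for all cubes $Q$ and all $\eps>0$, then $\|T_\eps\|_{L^p(\mu)\to L^p(\mu)}\le C(d,p)A$ for $1<p<\infty$.

\begin{lem}\label{L:cz}
Let $V=|b|\1_{E_0}$, where $E_0$ has diameter at most $R$, and let $W=W(b,R)$. Then $\theta_V\le CW$. If $k$ is odd and satisfies \eqref{cz}, $1<p<\infty$, and $gV$ is bounded, then
$$\|k*(gV)\|_{L^p(Vdx)}\le C(d,p)\,W\|g\|_{L^p(Vdx)}.$$
\end{lem}

\begin{proof}
Taking $E=E_0\cap B(x,r)$ in \eqref{wolff} gives $\theta_V(x,r)\le CW$. The testing condition is checked by symmetrization, as in \cite{MPV}. Let $\tilde k$ be a smooth radial truncation of $k$ at scale $\eps$. The resulting potential of $V\1_Q$ differs from $T_\eps\1_Q$ by at most $CW$. With $E=Q\cap E_0$,
$$
\int_E|\tilde k*(V\1_E)|^2V=\frac13\iiint_{E^3}P(x,y,z)V(x)V(y)V(z)\,dx\,dy\,dz,
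$$
where $P=\tilde k(x-y)\cdot\tilde k(x-z)+\tilde k(y-x)\cdot\tilde k(y-z)+\tilde k(z-x)\cdot\tilde k(z-y)$ is symmetric. We may therefore restrict to $|x-y|\le|y-z|\le|x-z|$. By oddness, the first two terms add up to $\tilde k(x-y)\cdot(\tilde k(x-z)-\tilde k(y-z))$. Hence $|P|\le C|x-y|^{2-d}|x-z|^{-d}$. With $\theta_i=\theta_{V\1_E}(x,2^i)$, the integral in $y$ and $z$ is at most $C\sum_{i\le j}2^{i-j}\theta_i\theta_j\le C\sum_j\theta_j^2$. By \eqref{wolff} the triple integral is at most $CW^2V(E)$. Apply the $T1$ theorem and let $\eps\to0$.
\end{proof}

\section{Invariant densities and upper bound estimates}

In this section, and in the proof of Theorem \ref{T:low}, $b\in C_c^\infty$ satisfies the hypotheses of Theorem \ref{T1}, with $R=1$ if $d=2$. Constants depend only on $d,\alpha,M,K,R$. We write $\LL=\LL^{a,b}$, with semigroup $P_t$ and kernel $p$. The kernel is continuous, by \cite{CH} for $a>0$ and classically for $a=0$. The bound $|f|\le C\int_{B(\cdot,1)}(|f|+|\nabla f|)(y)\,|\cdot-y|^{1-d}dy$ gives
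\begin{equation}\label{trace}
\int|b||f|\le C(\|f\|_1+\|\nabla f\|_1).
\end{equation}

\begin{lem}\label{L:loc}
Let $B$ be a ball of diameter $R$, let $V=2|b|\1_B$, and let $v$ be a Borel vector field with $|v|\le V$.
\begin{enumerate}
\item[\rm(i)] There is a function $\rho_v$ with $C^{-1}\le\rho_v\le C$ and $\int\rho_v(\Delta u+v\cdot\nabla u)=0$ for all $u\in C_c^\infty$.
\item[\rm(ii)] $\|\nabla u\|_\infty\le C\big\||k_0|*|\Delta u+v\cdot\nabla u|\big\|_\infty$ for all $u\in C_c^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it The case $d=2$.} Identify $\R^2$ with $\mathbb C$ and let ${\cal C}h=\frac1{\pi z}*h$, so that $\bar\partial{\cal C}h=h$. Put $\kappa=\||k_0|*V\|_\infty\le CK$. Suppose that $F\in W^{1,2}_{\rm loc}$ is continuous, has a limit at infinity, and satisfies $\bar\partial F=AF+h$, where $|A|\le V/2$ and $h$ is bounded with compact support. Then $s={\cal C}A$ satisfies $|s|\le\kappa$, and Liouville's theorem gives
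\begin{equation}\label{sim}
F=e^s\big(F(\infty)+{\cal C}(e^{-s}h)\big).
\end{equation}
For (ii), take $F=\partial_1u-i\partial_2u$ and $h=\frac12(\Delta u+v\cdot\nabla u)$. This is allowed because $\bar\partial F=h-\frac12v\cdot\nabla u$ and $|F|=|\nabla u|$.

For (i), consider the equation $F=1+\frac12{\cal C}\big((v_1+iv_2)\,{\rm Re}\,F\big)$. The real-linear operator on the right is compact on $C(\bar B)$, and the homogeneous equation has only the zero solution by \eqref{sim}. So there is a solution, which extends to $\mathbb C$ with $F(\infty)=1$. Put $\rho_v={\rm Re}\,F$. The equation for $\bar\partial F$ says that $\nabla\rho_v+\nabla^\perp{\rm Im}\,F=\rho_vv$, whence $\Delta\rho_v={\rm div}(\rho_vv)$. For every real $t$ we have $|\bar\partial(F-it)|\le\frac12V|F-it|$, so \eqref{sim} gives
$$e^{-\kappa}|1-it|\le|F-it|\le e^\kappa|1-it| .$$
Taking $t=0$ gives $|\rho_v|\le e^\kappa$, and taking $t={\rm Im}\,F(z)$ gives $|\rho_v(z)|\ge e^{-\kappa}$. By continuity $\rho_v$ is positive.

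{\it The case $d\ge3$.} Let $T$ be either $g\mapsto k_0*(v\cdot g)$, acting on vector fields, or $g\mapsto-\sum_i\partial_iG*(v_ig)$, acting on functions. By Lemma \ref{L:cz}, $T$ has norm at most $C(d)\delta_d$ on $L^2(Vdx)$, and $\theta_V\le C(d)\delta_d$. For small $\delta_d$, the Fredholm alternative on $C(\bar B)$ gives a continuous solution of $\rho_v=1+T\rho_v$. It satisfies $\Delta\rho_v={\rm div}(\rho_vv)$ and tends to $1$ at infinity. Also $\nabla u=-k_0*(\Delta u+v\cdot\nabla u)+T\nabla u$. It is therefore enough to prove the following for bounded solutions of $g=h+Tg$ with $h\not\equiv0$:
\begin{equation}\label{claim}
|g|\le e^{CK}\|h\|_\infty,\qquad\text{and}\qquad|g|\ge e^{-CK}\ \text{ if }h\equiv1 .
\end{equation}
Fix $x_0$. For $j\in\mathbb Z$ put $B_j=B(x_0,2^{-j})$, $\theta_j=\theta_V(x_0,2^{-j})$, and
$$
c_j=T(g\1_{B_j^c})(x_0),\qquad a_j=2^{j(d-1)}V(B_j)^{1/2}\|g\|_{L^2(B_j,Vdx)},\qquad s_j=\sum_{i\le j}2^{i-j}a_i .
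$$
Let $y_j=\|h\|_\infty+|c_j|$ for the first assertion and $y_j=|1+c_j|$ for the second. In the rest of this proof $C$ depends only on $d$. Since $\int_{B_i}|g|V\le2^{-i(d-1)}a_i$, the bounds on $k_0$ and $\nabla k_0$ give
$$|y_j-y_{j-1}|\le Cs_{j-1},\qquad|h+T(g\1_{B_{j-1}^c})|\le y_{j-1}+Cs_{j-1}\quad\text{on }B_j .$$
Estimate $T(g\1_{B_{j-1}})$ in $L^2(Vdx)$ and use $V(B_j)\le V(B_{j-1})$. This yields $a_j\le\theta_j(y_{j-1}+Cs_{j-1})+C\delta_da_{j-1}$. As $s_j=a_j+s_{j-1}/2$, for small $\delta_d$ we obtain
$$s_j\le\theta_jy_{j-1}+\tfrac35s_{j-1}.$$
As $j\to-\infty$, $y_j$ is eventually equal to $\|h\|_\infty$ and $s_j\to0$. Put $\eps_j=s_j/y_j$. Whenever $C\eps_{j-1}\le\frac15$, we have $y_j\ge\frac45y_{j-1}$ and hence $\eps_j\le\frac54\theta_j+\frac34\eps_{j-1}$. By induction $\eps_j\le5\sup_i\theta_i$ for all $j$, which keeps $C\eps_j\le\frac15$ if $\delta_d$ is small. Therefore
$$\sum_j|\log(y_j/y_{j-1})|\le C\sum_j\eps_j\le C\sum_j\theta_j\le CK .$$
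Since $c_j\to Tg(x_0)$ as $j\to\infty$, this proves \eqref{claim}.
\end{proof}

\begin{lem}\label{L:rho}
We have $\|\nabla u\|_\infty\le C(\|\LL u\|_\infty+\|u\|_\infty)$ for $u\in C_b^\infty$. Moreover, there is $\rho\in C_b^\infty$ with
\begin{equation}\label{rho}
C^{-1}\le\rho\le C,\qquad\Big|\int\rho\,\LL u\Big|\le C\|u\|_1\quad\text{for }u\in W^{2,1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\LL_0=\Delta+b\cdot\nabla$ and $\|f\|_\KK=M_f(1)$. If $u\in C_c^\infty(B)$, Lemma \ref{L:loc}(i) with $v=(b-|b|\nabla u/|\nabla u|)\1_B$ gives $\int\rho_v|b||\nabla u|=\int\rho_v\LL_0u$. Thus $\int|b||\nabla u|\le C\|\LL_0u\|_1$.

Take a partition of unity $\chi_j\ge0$, with bounded overlap and uniformly bounded derivatives, subordinate to balls $B_j$ of diameter $R$. We have
\begin{equation}\label{comm}
\LL_0(\chi_ju)=\chi_j\LL_0u+2\nabla\chi_j\cdot\nabla u+u\,\LL_0\chi_j .
\end{equation}
Apply the last estimate and Lemma \ref{L:loc}(ii) to each $\chi_ju$. Using \eqref{trace}, we get
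\begin{align*}
\|\Delta u\|_1&\le C(\|\LL_0u\|_1+\|\nabla u\|_1+\|u\|_1),\\
\|\Delta u\|_\KK+\|\nabla u\|_\infty&\le C(\|\LL_0u\|_\KK+\|\nabla u\|_\KK+\|u\|_\infty).
\end{align*}
The operators $\nabla(\lambda-\Delta)^{-1}$ and $\Delta^{\alpha/2}(\lambda-\Delta)^{-1}$ are convolutions with kernels of $L^1$ norm $C\lambda^{-1/2}$ and $C\lambda^{\alpha/2-1}$. So for $Y\in\{L^1,\KK\}$, $\lambda\ge1$ and $\gamma=\frac12\wedge(1-\frac\alpha2)$,
\begin{equation}\label{int}
\|u\|_Y+\|\nabla u\|_Y+\|\Delta^{\alpha/2}u\|_Y\le C\lambda^{-\gamma}(\|\Delta u\|_Y+\lambda\|u\|_Y).
\end{equation}
Absorbing lower order terms proves the gradient bound, and also $\|\Delta u\|_1\le C(\|\LL u\|_1+\|u\|_1)$.

Let $\tilde\rho=\sum_j\chi_j\rho_{b\1_{B_j}}$, so that $C^{-1}\le\tilde\rho\le C$. By \eqref{comm} and \eqref{trace}, $|\int\tilde\rho\,\LL_0u|\le C(\|u\|_1+\|\nabla u\|_1)$. For $0\le f\in C_c^\infty$ and $u=U^b_\lambda f\ge0$, it follows from \eqref{int} that
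$$
\Big|\lambda\int\tilde\rho u-\int\tilde\rho f\Big|=\Big|\int\tilde\rho\,\LL u\Big|\le C\lambda^{-\gamma}(\|f\|_1+\lambda\|u\|_1).
$$
Fix $\lambda$ large, depending only on the allowed parameters. Then $C^{-1}\|f\|_1\le\lambda\int U^b_\lambda f\le C\|f\|_1$. Hence $\lambda\int U_\lambda^bf=\int\rho f$ for a function $\rho$ with $C^{-1}\le\rho\le C$. Taking $f=(\lambda-\LL)u$ gives $\int\rho\,\LL u=\lambda\int(\rho-1)u$, which proves \eqref{rho}. Finally $\rho=1-U_\lambda{\rm div}(\rho b)$, so $\rho-1\in H^k$ for every $k$.
\end{proof}

For $r>0$, let $\LL_{(r)}$ be $\LL$ with the jumps longer than $r$ deleted. Let $P^r_t$ be its Markov semigroup and $p^r$ its kernel. Put $J_rf(x)=\int_{|z|>r}f(x+z)\nu(z)dz$ and $n_r=J_r1=Ca^\alpha r^{-\alpha}$. Then
\begin{equation}\label{meyer}
P_t=e^{-n_rt}P^r_t+\int_0^te^{-n_rs}P_s^rJ_rP_{t-s}\,ds,\qquad\Big|\int\rho\,\LL_{(r)}u\Big|\le C(1+n_r)\|u\|_1 .
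\end{equation}

\begin{lem}\label{L:dav}
For $r,t>0$ and $\xi\in\R^d$, with $\Theta=1+|\xi|^2+n_re^{2|\xi|r}$,
$$p^r(t,x,y)\le Ct^{-d/2}\exp\big(C_1\Theta t-\xi\cdot(x-y)\big).$$
\end{lem}

\begin{proof}
Let $Af=e^{\xi\cdot x}\LL_{(r)}(e^{-\xi\cdot x}f)$. This is a lower order perturbation of $\Delta$, so $T_t=e^{tA}$ and its adjoint preserve every $H^k$. Let $u\ge0$ belong to every $H^k$, let $m\ge2$ be a power of $2$, and put $h=u^m$. Let $\gamma$ be $1/m$ or $1-1/m$.

The number $Y=h(x)^{1-\gamma}h(x+z)^\gamma$ lies between $h(x)$ and $h(x+z)$, and $Y-h(x)\le\gamma(h(x+z)-h(x))$. Write
$$e^{-\xi\cdot z}Y-h(x)=(Y-h(x))+(e^{-\xi\cdot z}-1+\xi\cdot z)Y-\xi\cdot z\,(Y-h(x))-\xi\cdot z\,h(x).$$
The last term is odd in $z$. Together with the chain rule for the local part, this gives
\begin{align*}
h^{1-\gamma}A(h^\gamma)\le{}&\gamma\LL_{(r)}h-4\gamma(1-\gamma)|\nabla\sqrt h|^2+2|\xi||\nabla h|+(|\xi|^2+|\xi||b|)h\\
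&+\int_{|z|\le r}\Big(|\xi|^2|z|^2e^{|\xi|r}\big(h(x)+h(x+z)\big)+|\xi||z|\,|h(x+z)-h(x)|\Big)\nu(z)\,dz .
\end{align*}
Integrate against $\rho$, using \eqref{trace}, \eqref{meyer} and $\int_{|z|\le r}|z|^2\nu=Cr^2n_r$. In the last term use $\|h(\cdot+z)-h\|_1\le|z|\|\nabla h\|_1$ when $|z|\le1$, and $|\xi||z|\le1+|\xi|^2|z|^2$ when $|z|>1$. Since $\|\nabla h\|_1\le2\|h\|_1^{1/2}\|\nabla\sqrt h\|_2$, we obtain
\begin{equation}\label{en}
m\int\rho\,h^{1-\gamma}A(h^\gamma)\le-c\|\nabla\sqrt h\|_2^2+Cm^2\Theta\|h\|_1 .
\end{equation}

Let $0\le f\in C_c^\infty$, and let $u_t$ be $T_tf$ or $\rho^{-1}T_t^*(\rho f)$. Put $y_m(t)=\int\rho u_t^m$. Then $y_m'$ is the left side of \eqref{en}, with $\gamma=1/m$ in the first case and $\gamma=1-1/m$ in the second. In particular $y_2(t)\le e^{C\Theta t}y_2(0)$. Nash's inequality states that $\kappa\|\varphi\|_2^2\le c\|\nabla\varphi\|_2^2+C\kappa^{1+d/2}\|\varphi\|_1^2$ for all $\kappa>0$. Apply it with $\varphi=\sqrt h$ and $\kappa=Cm^2/t$. For $m\ge4$, $t\le1/\Theta$ and $e_m=d(m-2)/4$, this gives
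$$y_m'\le-\frac{e_m+1}t\,y_m+C(m^2/t)^{1+d/2}y_{m/2}^2 .$$
Hence $Y_m=\sup_{t\le1/\Theta}t^{e_m}y_m(t)$ satisfies $Y_m\le Cm^{d+2}Y_{m/2}^2$. Iteration gives $\|u_t\|_\infty\le Ct^{-d/4}\|f\|_2$ for $t\le1/\Theta$. These are $L^2\to L^\infty$ and $L^1\to L^2$ bounds for $T_t$. With the $L^2$ bound they give $\|T_t\|_{1\to\infty}\le Ct^{-d/2}e^{C_1\Theta t}$ for all $t$, which is the claim.
\end{proof}

\begin{thm}\label{T:up}
The upper bound in \eqref{hk} holds with $T=1$.
\end{thm}

\begin{proof}
By \eqref{rho}, $\|P_s\|_{1\to1}\le C$ for $s\le1$. So \eqref{meyer} gives
\begin{equation}\label{split}
p(t,x,y)\le p^r(t,x,y)+Ca^\alpha t\,r^{-d-\alpha}.
\end{equation}
Taking $r=\sqrt t$ and $\xi=0$ shows that $p\le Ct^{-d/2}$. Now let $D=|x-y|>\sqrt t$. Put $k=4(d+\alpha)/\alpha$, $r=D/k$ and $\sigma=a^\alpha tD^{-\alpha}\le M^\alpha$. Choose $\xi$ in the direction of $x-y$ with
$$|\xi|=\frac D{2C_1t}\wedge\frac{\log(1+1/\sigma)}{2r},$$
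the second entry being $\infty$ if $a=0$. Then $C_1\Theta t\le C+|\xi|D/2$, and Lemma \ref{L:dav} gives
$$p^r(t,x,y)\le Ct^{-d/2}\big(e^{-D^2/(4C_1t)}+\sigma^{1+d/\alpha}\big).$$
Since $t^{-d/2}\sigma^{1+d/\alpha}\le M^da^\alpha tD^{-d-\alpha}$, the theorem follows from \eqref{split}.
\end{proof}

\section{Lower bound estimates}

\begin{thm}\label{T:low}
The lower bound in \eqref{hk} holds with $T=1$.
\end{thm}

\begin{proof}
Fix $t\le1$ and put $r=\sqrt t$. Since $n_rt\le C$, \eqref{meyer} gives $p^r(s,\cdot,\cdot)\le Cp(s,\cdot,\cdot)$ for $s\le t$. By Theorem \ref{T:up}, the integrals of $p^r(s,x,y)$ over $|x-y|>Nr$, in either variable, tend to $0$ as $N\to\infty$, uniformly in $s\le t\le1$.

{\it Step 1: near the diagonal.} Let $0\le f\in C_c^\infty(B(x_0,r))$ with $\int f=r^d$, and let $u_s=P^r_sf$. By \eqref{meyer}, $\int u_s\ge cr^d$ for $s\le t$. For $s\in[t/4,t/2]$ we also have $u_s\le C$. With the tail bound, this yields constants $c_1,N$ such that
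\begin{equation}\label{mass}
|\{u_s\ge c_1\}\cap B(x_0,Nr)|\ge cr^d,\qquad t/4\le s\le t/2 .
\end{equation}
Let $\phi(x)=\exp(-\sqrt{1+|x-x_0|^2/r^2})$, and let $\pi$ be the probability measure proportional to $\rho\phi\,dx$. For $\eps\in(0,1)$ put $w=\log(\eps+u_s)$, $\Phi(s)=\int w\,d\pi$ and $\bar w=w-\Phi$. Concavity of the logarithm gives $\partial_sw\ge\LL_{(r)}w+|\nabla w|^2$. Next,
$$
\phi\LL_{(r)}w=\LL_{(r)}(\phi\bar w)-\bar w\LL_{(r)}\phi-2\nabla\phi\cdot\nabla w-\int_{|z|\le r}\big(\phi(x+z)-\phi(x)\big)\big(w(x+z)-w(x)\big)\nu(z)dz .
$$
Here $|\LL_{(r)}\phi|\le C(r^{-2}+r^{-1}|b|)\phi$, and $\phi$ varies by a bounded factor over distances at most $r$. By \eqref{meyer}, and \eqref{trace} applied to $\phi\bar w$,
$$\Big|\int\LL_{(r)}w\,d\pi\Big|\le C\int\big(r^{-2}|\bar w|+r^{-1}|\nabla w|\big)d\pi .$$
The density of $\pi$ is comparable to a multiple of $e^{-|x-x_0|/r}$, so the Poincar\'e inequality $\int\bar w^2d\pi\le Cr^2\int|\nabla w|^2d\pi$ holds. Using \eqref{mass}, we get on $[t/4,t/2]$
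$$t\,\Phi'\ge c\int\bar w^2d\pi-C\ge c\big((\log c_1-\Phi)^+\big)^2-C .$$
This Riccati inequality implies $\Phi(t/2)\ge-C$, whatever the value of $\Phi(t/4)$. Also $w\le C$ at time $t/2$. Letting $\eps\to0$, we obtain $\pi(u_{t/2}<e^{-A})\le C/A$ for $A\ge1$.

Choose $N'$ so that $p^r(t/2,x,\cdot)$ gives mass at least $\frac34$ to $B(x_0,N'r)$ for all $x\in B(x_0,r)$. As $p^r(t/2,\cdot,\cdot)\le Cr^{-d}$, we can then choose $A$ so that it gives mass at least $\frac12$ to $\{u_{t/2}\ge e^{-A}\}$. Hence $P_tf\ge cP^r_tf\ge ce^{-A}$ on $B(x_0,r)$. Since $f$ and $x_0$ are arbitrary,
\begin{equation}\label{near}
p(t,x,y)\ge ct^{-d/2}\qquad\text{for }|x-y|<2\sqrt t,\ t\le1 .
\end{equation}

{\it Step 2: the Gaussian term.} Let $D=|x-y|>0$ and $n=\lceil D^2/t\rceil$. Divide the segment from $x$ to $y$ into $n$ equal parts. In the $n$-fold Chapman--Kolmogorov equation, restrict the intermediate points to balls of radius $\frac12\sqrt{t/n}$ around the division points. Then \eqref{near} gives $p(t,x,y)\ge c^nt^{-d/2}\ge ct^{-d/2}e^{-CD^2/t}$.

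{\it Step 3: the jump term.} Choose $N$ so that $\int_{B(x,Nr)}p^r(s,x,x')dx'\ge\frac12$ for $s\le t$. By \eqref{near}, $\int_{B(y,r)}p(t-s,y',y)dy'\ge c$ for $s<t$. If $D\ge(N+3)r$, then $r<|x'-y'|\le2D$ for $x'$ and $y'$ in these balls. So the integral term in \eqref{meyer} gives $p(t,x,y)\ge ca^\alpha tD^{-d-\alpha}$. If $D<(N+3)r$, Step 2 gives $p(t,x,y)\ge ct^{-d/2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The hypothesis gives $c>0$ with $\int U_1^bh\ge c\int h$ for all $h\ge0$ and all bounded $b$ with $|b|\le V$. Let $0\le f\in C_c^\infty$ and $u=U_1f$, and choose $b=-(V\wedge n)\nabla u/|\nabla u|$. By \eqref{res}, $u=U_1^b(f+(V\wedge n)|\nabla u|)$. Therefore
$$\int f=\int u\ge c\int(V\wedge n)|\nabla u| .$$
Let $f$ tend to the unit mass at $y$ and let $n\to\infty$. Fatou's lemma gives $\int V(x)|k_1(x-y)|dx\le1/c$. By Lemma \ref{L:ker}, $|k_1(z)|\ge c|z|^{1-d}$ near $0$. So $M_V(r)<\infty$ for some $r>0$, and by covering $M_V(1)<\infty$.
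\end{proof}

\section{Weak solutions}

Let $V=|b|$ and $b_n=b\1_{\{|b|\le n,\,|x|\le n\}}$. Let $X^n$ be the solution with drift $b_n$ and $U^n_\lambda$ its resolvent. Under the hypotheses of either Theorem \ref{T1} or Theorem \ref{T4}, $\theta_V(x,r)$ is bounded for $r\le1$.

\begin{lem}\label{L:unif}
Under the hypotheses of either theorem, for all large $\lambda$, all $n$, all $f\in C_c^\infty$ and all Borel $g$,
\begin{equation}\label{unif}
\|\nabla U^n_\lambda f\|_{2d,\ell}\le C_\lambda\|f\|_\infty,\qquad U^n_\lambda(V|g|)\le C\ell^{1/d}\|g\|_{d,\ell}.
\end{equation}
Under those of Theorem \ref{T1}, moreover, $\|\nabla U_\lambda^nf\|_\infty\le C_\lambda\|f\|_\infty$, and $X^n$ satisfies \eqref{hk} uniformly in $n$.
\end{lem}

\begin{proof}
Assume the hypotheses of Theorem \ref{T1}. Mollifying $b_n$ does not increase $M_{b_n}$ or $N_2$. By Girsanov's formula, the laws for the mollified drifts converge in total variation, on bounded time intervals, to that of $X^n$. So the gradient bound of Lemma \ref{L:rho} and Theorems \ref{T:up} and \ref{T:low} hold for $X^n$.

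Since $p^a$ satisfies \eqref{hk}, the density of $X^n$ lies between $cp^a(ct,x-y)$ and $Cp^a(Ct,x-y)$ for $t\le1$. The Chapman--Kolmogorov equation extends this to all $t$, with extra factors $e^{\mp Ct}$. This gives \eqref{hk} for every $T$, and $U^n_\lambda\le CU_{c\lambda}$ on nonnegative functions for large $\lambda$. Now \eqref{unif} follows from \eqref{pot}.

Assume instead that $W(b,R)\le\delta_d$, and let $6\ell\le R$. Put $Tg=k_\lambda*(gV)$, and let $p\in\{d,2d\}$. Fix a ball $B$ of radius $\ell$. By \eqref{ker} and Lemma \ref{L:cz},
$$\|T(g\1_{3B})\|_{L^p(B,Vdx)}\le C\delta_d\|g\|_{p,\ell}.$$
Cover the complement of $3B$ by a lattice of balls of radius $\ell$. Each has $V$-measure at most $C\delta_d\ell^{d-1}$, so \eqref{ker} and H\"older's inequality give
$$\|T(g\1_{(3B)^c})\|_{L^p(B,Vdx)}\le C\delta_d\sum_{j\in\mathbb Z^d}(1+|j|)^{-d-1}\|g\|_{p,\ell}.$$
Thus $\|Tg\|_{p,\ell}\le\frac12\|g\|_{p,\ell}$ if $\delta_d$ is small. Let $u=U^n_\lambda(f+gV)$ with $gV$ bounded. By \eqref{res},
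$$u=U_\lambda f+U_\lambda(\tilde gV),\qquad\nabla u=k_\lambda*f+T\tilde g,\qquad\text{where }\tilde g=g+b_n\cdot\nabla u/V .$$
As $\nabla u$ is bounded, we may absorb it to get $\|\nabla u\|_{p,\ell}\le2\|k_\lambda*f\|_{p,\ell}+\|g\|_{p,\ell}$. Taking $g=0$ gives the first bound in \eqref{unif}. Taking $f=0$ and using \eqref{pot} gives the second, for general $g$ by monotone convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T4}]
{\it Existence.} Put $A^n_t=\int_0^tb_n(X^n_s)ds$. Taking $g=1$ and $\lambda=1/t$ in \eqref{unif} gives $\sup_x\E_x\int_0^tV(X^n_s)ds\le C\sqrt t$ for small $t$. By the strong Markov property and Aldous' criterion, the $A^n$ are tight. Along a subsequence, $(Z^a,A^n)$ converges in law to $(Z^a,A)$, where $A$ is continuous and $Z^a$ is a L\'evy process in the joint filtration. Put $X=x+Z^a+A$.

Fix a large $\lambda$, and let $\pi^n$ and $\pi$ be the $\lambda$-occupation measures of $X^n$ and $X$. The kernels $u_\lambda$ and $k_\lambda$ belong to $L^{2d/(2d-1)}$, and $\int Vd\pi^n\le C$. So \eqref{dyn} gives $\int|g|d\pi^n\le C\|g\|_{L^{2d}(dx)}$. Hence $\pi^n\to\pi$ on bounded Borel functions, and both this estimate and the second estimate in \eqref{unif} pass to $\pi$. This proves \eqref{kry}.

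For a ball $B$ and large $N$, \eqref{unif} gives
$$\sup_n\int_B|b-b_N|\,d\pi^n\le CV(B\cap\{|b|>N\})^{1/d},$$
and the same bound holds for $\pi$. The right side tends to $0$ as $N\to\infty$, and $b_N$ can be approximated in $L^{2d}(dx)$ by functions in $C_c(\R^d)$. Stopping on exit from large balls, we conclude that $A_t=\int_0^tb(X_s)ds$. So $X$ is a weak solution.

{\it Uniqueness.} Let $X$ be any weak solution, let $f\in C_c^\infty$, and put $u_n=U^n_\lambda f$. By \eqref{dyn} and \eqref{res},
\begin{equation}\label{id}
\E u_n(X_0)=\E[e^{-\lambda\tau}u_n(X_\tau)]+\E\int_0^\tau e^{-\lambda s}\big(f-(b-b_n)\cdot\nabla u_n\big)(X_s)\,ds .
\end{equation}
In the setting of Theorem \ref{T1}, take $\tau=k\wedge\inf\{t:\int_0^t|b(X_s)|ds\ge k\}$. The $\nabla u_n$ are uniformly bounded, so the term containing $b-b_n$ tends to $0$ by dominated convergence. In the setting of Theorem \ref{T4}, assume \eqref{kry} and let $\tau$ be the minimum of $k$ and the exit time from $B(0,k)$. For $n>k$, by \eqref{kry} and H\"older's inequality, that term is at most
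$$C\|\nabla u_n\|_{2d,\ell}\,V(B(0,k)\cap\{|b|>n\})^{1/(2d)},$$
which again tends to $0$. Letting $n\to\infty$ and then $k\to\infty$ in \eqref{id}, we get
$$\E\int_0^\infty e^{-\lambda s}f(X_s)ds=\lim_n\E u_n(X_0).$$
In particular $u_n$ converges pointwise to a function $U_\lambda^\infty f$.

The same argument applies to $X_{S+\cdot}$, for a bounded stopping time $S$, conditioned on any event of positive probability in ${\cal F}_S$. Thus
$$\E\Big[\int_0^\infty e^{-\lambda s}f(X_{S+s})\,ds\,\Big|\,{\cal F}_S\Big]=U^\infty_\lambda f(X_S)$$
for all large $\lambda$. By uniqueness of Laplace transforms and right continuity, $X$ is strong Markov, with a transition function that does not depend on the solution. This gives uniqueness in law.

{\it Estimates.} In the setting of Theorem \ref{T1}, $X^n_t\to X_t$ in law for each $t$, so \eqref{hk} passes to the limit. If $a=0$, applying the result to $sb(s\,\cdot)$ for every $s>0$ gives the statement for $T=\infty$.
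\end{proof}

\section{Amplification of drifts in dimension $d\ge3$}

Throughout this section $d\ge3$. Let $\beta$ be a smooth vector field supported in the interior of a closed ball $D$. The operator $T_\beta g=k_0*(\beta\cdot g)$ is compact on $C(D;\R^d)$. If $g=T_\beta g$, then $u=G*(\beta\cdot g)$ solves $\Delta u+\beta\cdot\nabla u=0$ and vanishes at infinity, so $u=0$ and $g=0$. Hence $I-T_\beta$ is invertible. Define the {\it force} $F(\beta)\in\R^d$ by
$$F(\beta)\cdot p=\int\beta\cdot(I-T_\beta)^{-1}p,\qquad p\in\R^d .$$
If $\beta$ is replaced by $s^{-1}O\beta(O^{-1}(x-x_0)/s)$, with $O$ orthogonal, then $F$ becomes $s^{d-1}OF$ and $\|\beta\|_1$ is multiplied by $s^{d-1}$. The quantities $N_q(\beta)$ and $\|(I-T_\beta)^{-1}\|$ are unchanged.

\begin{lem}\label{L:tube}
For every $\eta\in(0,1]$ there is a nonzero $\beta\in C_c^\infty(B(0,1);\R^d)$ with
$$\sigma:=\frac{\|\beta\|_1}{|F(\beta)|}\le1-c\eta^2,\qquad N_q(\beta)\le C\eta\quad\text{for all }q\ge1,$$
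where $c$ and $C$ depend only on $d$.
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. Fix nonzero, nonnegative smooth functions $\zeta$ and $\chi$, compactly supported in the unit balls of $\R$ and $\R^{d-1}$. For $\Lambda\ge2$ put
$$\mu(x)=\eta\,\zeta(x_1/\Lambda)\chi(x'),\qquad u=x_1+G*\mu .$$
Because $d\ge3$,
$$|\partial_1u-1|=|G*\partial_1\mu|\le C\Lambda^{-1}\log\Lambda .$$
For large $\Lambda$ we thus have $\partial_1u\ge\frac12$, and we may define $\beta=\mu\nabla u/|\nabla u|^2$. Then $\beta\cdot\nabla u=\mu$, so $\nabla u=e_1+T_\beta\nabla u$ and $F(\beta)\cdot e_1=\int\mu$. On the other hand $\|\beta\|_1=\int\mu/|\nabla u|$.

By dominated convergence, as $\Lambda\to\infty$,
$$\nabla_{x'}u(\Lambda s,x')\to\eta\,\zeta(s)E(x'),$$
where $E$ is the gradient of the Newtonian potential of $\chi$ in $\R^{d-1}$. As ${\rm div}\,E=-\chi$, the bounded field $E$ does not vanish identically on $\{\chi>0\}$. Therefore
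$$
\limsup_{\Lambda\to\infty}\sigma\le\frac{\iint\zeta\chi\,(1+\eta^2\zeta^2|E|^2)^{-1/2}\,ds\,dx'}{\iint\zeta\chi\,ds\,dx'}\le1-2c\eta^2 .
$$
Finally, $|\beta|\le C\eta$ and $\beta$ vanishes outside a tube of radius $1$. So $\theta_\beta(x,r)\le C\eta\,(r\wedge r^{2-d})$, and $N_q(\beta)\le C\eta$ independently of $\Lambda$. Fix a large $\Lambda$ and rescale.
\end{proof}

Fix $\eta$, and let $\beta$ and $\sigma$ be as in the lemma. Let $\Omega$ be a bounded open set, and let $b,v\in C_c^\infty(\Omega;\R^d)$. We say that $b$ {\it imitates $v$ within $\eps$} on a finite set ${\cal W}\subset C_c^\infty(\R^d)$ if for each $w\in{\cal W}$ there is $e\in C_c^\infty(\Omega)$ with
\begin{equation}\label{imit}
\|e\|_\infty+\|\LL^{a,b}(w+e)-\LL^{a,v}w\|_\infty\le\eps .
\end{equation}
The second term equals $\|\LL^{a,b}e+(b-v)\cdot\nabla w\|_\infty$, so it depends only on the values of $w$ in $\Omega$.

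\begin{lem}\label{L:step}
Given $v$, ${\cal W}$, $\eps>0$ and $q>2$, there is $b$ that imitates $v$ within $\eps$ on ${\cal W}$ and satisfies
$$\|b\|_1\le\sigma\|v\|_1,\qquad N_p(b)^p\le N_p(\beta)^p+\sigma^pN_p(v)^p+\eps\quad\text{for }p\in\{1,q\}.$$
\end{lem}

\begin{proof}
In this proof constants may depend on $v$, $\beta$ and ${\cal W}$, and $o(1)$ refers to $L\to0$. Divide $\R^d$ into cubes $Q$ of side $L$, with centres $x_Q$, and put $v_Q=\int_Qv$. Let $\beta_Q$ be a rotated and rescaled copy of $\beta$, supported in a ball $D_Q$ centred at $x_Q$, with $F(\beta_Q)=v_Q$. If $v_Q=0$, put $\beta_Q=0$. The radius of $D_Q$ is $O(L^{d/(d-1)})=o(L)$, and $\|\beta_Q\|_1=\sigma|v_Q|\le\sigma\int_Q|v|$. We show that $b=b_L=\sum_Q\beta_Q$ works for small $L$.

{\it Size.} The $L^1$ bound is clear. The ball $B(x,L/4)$ meets at most one $D_Q$, so $\int_0^{L/4}\theta_b(x,r)^pdr/r\le N_p(\beta)^p$. For $r\ge L/4$,
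$$\theta_b(x,r)\le\sigma r^{1-d}\int_{B(x,r+\sqrt dL)}|v|\le\sigma\theta_v(x,r)+CL(1\wedge r^{1-d}).$$
The last term is $o(1)$ in $L^p((L/4,\infty),dr/r)$. This proves the bound on $N_p(b)$.

{\it A uniform gradient bound.} Let $w\in{\cal W}$, $f=(\lambda-\LL^{a,v})w$, $u_L=U^b_\lambda f$ and $\Gamma=\|\nabla u_L\|_\infty<\infty$. By \eqref{res}, on each cube $Q$,
\begin{align}
\nabla u_L&=k_0*(\beta_Q\cdot\nabla u_L)+h_Q,\label{cell}\\
h_Q&=k_\lambda*f+(k_\lambda-k_0)*(\beta_Q\cdot\nabla u_L)+\sum_{Q'\ne Q}k_\lambda*(\beta_{Q'}\cdot\nabla u_L).\notag
\end{align}
On $Q$, the middle term of $h_Q$ is at most $o(1)N_1(\beta)\Gamma$, by Lemma \ref{L:ker}. Points of $Q$ are at distance at least $L/4$ from the other $D_{Q'}$, and the majorant of $k_\lambda$ in \eqref{ker} is decreasing and doubling. So the last sum is at most $C\ell\|v\|_\infty\Gamma$. For $\delta\ge L$, the cubes within distance $\delta$ contribute at most $C\delta\Gamma$ to it.

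Invert $I-T_{\beta_Q}$ on $D_Q$, and then use \eqref{cell} on the rest of $Q$. This gives
$$\Gamma\le C\sup_Q\sup_{x\in Q}|h_Q(x)|\le C\ell\|f\|_\infty+(C\ell+o(1))\Gamma ,$$
with $C$ independent of $\lambda$ and $L$. Fix $\lambda$ so large that $C\ell\le\frac12$. Then $\Gamma$ stays bounded as $L\to0$.

{\it The limit.} The functions $\mu_L=b\cdot\nabla u_L$ are supported in $\Omega$ and satisfy $\int_Q|\mu_L|\le CL^d$. Along any sequence $L\to0$, a subsequence converges weakly as measures to a bounded function $\mu$. Put $u=U_\lambda(f+\mu)$, whose gradient is uniformly continuous. Split $k_\lambda$ smoothly at distance $\delta$ from the origin. Use the bound $C\delta\Gamma$ for the inner part and weak convergence for the outer part. This shows that
$$\sup_Q\sup_{x\in Q}|h_Q(x)-\nabla u(x_Q)|\to0 .$$
By \eqref{cell} and the definition of the force, $\int_Q\mu_L=v_Q\cdot\nabla u(x_Q)+o(L^d)$, uniformly in $Q$. Hence $\mu=v\cdot\nabla u$, and \eqref{res} gives $u=U^v_\lambda f=w$.

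It follows that $e_L=u_L-w=U_\lambda(\mu_L-\mu)$ tends to $0$ uniformly. Indeed, these functions are uniformly Lipschitz, uniformly small at infinity, and tend to $0$ as distributions. Also $\nabla e_L\to0$ uniformly outside any neighbourhood of the support of $v$, because there $\nabla u_L=h_Q$.

{\it Localization.} We have $\LL^{a,b}e_L+(b-v)\cdot\nabla w=\lambda e_L$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the support of $v$, and put $e=\chi e_L$. Then
\begin{align*}
\LL^{a,b}e+(b-v)\cdot\nabla w={}&\lambda e+e_L\LL^a\chi+2\nabla\chi\cdot\nabla e_L\\
&+\int\big(\chi(x+z)-\chi(x)\big)\big(e_L(x+z)-e_L(x)\big)\nu(z)dz .
\end{align*}
In the last integral, the product of the two differences is at most $C(|z|^2\wedge\|e_L\|_\infty)$. So all terms tend to $0$ uniformly, which gives \eqref{imit}.
\end{proof}

\begin{lem}\label{L:iter}
Let $q>2$. There is $C_*=C_*(d,q)$ such that, given $v\in C_c^\infty(\Omega;\R^d)$, ${\cal W}$ and $\eps>0$, some $b$ with $2b\in{\cal D}_\eta$ and $\|b\|_1\le\eps$ imitates $v$ within $\eps$ on ${\cal W}$.
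\end{lem}

\begin{proof}
Apply Lemma \ref{L:step} $n$ times. At each stage use the previous drift in place of $v$, and the corrected functions $w+e$ in place of ${\cal W}$. The errors in \eqref{imit} add, and we may make their sum as small as we like. For large $n$ we obtain $\|b\|_1\le\sigma^n\|v\|_1\le\eps$ and, by Lemma \ref{L:tube},
$$N_p(b)^p\le\frac{2N_p(\beta)^p}{1-\sigma^p}+\sigma^{np}N_p(v)^p\le C\eta^{p-2},\qquad p\in\{1,q\}.$$
Since $M_b(\infty)=(d-1)N_1(b)$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) Let $w_1,w_2,\dots$ be dense in $C_c^\infty$ for the $C^2_b$ norm. They span a core for the Feller generator $\LL^{a,v}$. Take $b_n$ from Lemma \ref{L:iter}, with $\eps=1/n$ and ${\cal W}=\{w_1,\dots,w_n\}$. For each $i$, \eqref{imit} provides functions $w_{i,n}\in C_c^\infty$ such that $w_{i,n}\to w_i$ and $\LL^{a,b_n}w_{i,n}\to\LL^{a,v}w_i$ uniformly. This implies convergence of the Feller semigroups, and of the processes in law \cite[Theorems 1.6.1 and 4.2.5]{EK}.

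(ii) Put $N=8d$, and let $\psi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r_0$ with $\cos(N\log r_0)=-1$, define
$$w(x)=\int_0^{|x|}s\big(2+\sin(N\log s)\big)\psi(s/r_0)\,ds .$$
Then $w(0)=0$, and $w$ is positive and smooth away from $0$. Also $\|\nabla^2w\|_\infty\le C$ and $\|w\|_\infty\le Cr_0^2$. Hence $|\Delta^{\alpha/2}w|\le Cr_0^{2-\alpha}$, and we fix $r_0$ so that $a^\alpha|\Delta^{\alpha/2}w|\le1$. On $B^*=B(0,r_0)\setminus\{0\}$ we have $\Delta w\le3d+N\cos(N\log|x|)$. So $\LL^aw\le-2$ at the points of $B^*$ where $\cos(N\log|x|)\le-\frac12$.

Let $\Omega_1,\Omega_2,\dots$ be the annuli, shrinking to $0$, that make up $\{x\in B^*:\cos(N\log|x|)>-\frac34\}$. Let $d_k>0$ be the distance from $\Omega_k$ to the union of the others. Since $x\cdot\nabla w>0$ on $B^*$, there are inward radial fields $v_k\in C_c^\infty(\Omega_k;\R^d)$ with
$$\LL^aw+\sum_kv_k\cdot\nabla w\le-2\quad\text{on }B^* .$$
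Let $\eps>0$. Lemma \ref{L:iter} gives $b_k$ and $e_k$, smooth and compactly supported in $\Omega_k$, with $2b_k\in{\cal D}_\eta$ and
$$\|b_k\|_1\le\eps2^{-k}d_k^{\,d-1},\qquad\|e_k\|_\infty\le\inf_{\Omega_k}w,\qquad\|\LL^{a,b_k}e_k+(b_k-v_k)\cdot\nabla w\|_\infty\le2^{-k}.$$
Put $b=\sum_kb_k$. Any point $x$ is at distance less than $d_k/2$ from $\Omega_k$ for at most one $k$. For every other $k$, the norm of $\theta_{b_k}(x,\cdot)$ in $L^p(dr/r)$ is at most $C\eps2^{-k}$. So $b\in{\cal D}_\eta$ if $\eps$ is small.

The function $w_n=w+e_1+\dots+e_n$ is nonnegative and vanishes at $0$. The annuli are disjoint, so $b\cdot\nabla e_k=b_k\cdot\nabla e_k$. Therefore
$$\LL^{a,b}w_n\le-1+C(1+|b|)\1_{\bigcup_{k>n}\Omega_k}\quad\text{on }B^*,$$
with $C$ independent of $n$.

Suppose that $X$ is a weak solution started at $0$. Let $\tau$ be the minimum of $1$, the exit time from $B(0,r_0)$, and $\inf\{t:\int_0^t|b(X_s)|ds\ge1\}$. Then $\tau>0$ a.s. By Lemma \ref{L:dyn}, $X$ spends no time at $0$ before $\tau$. As $w_n$ has bounded second derivatives and is smooth away from $0$, It\^o's formula applies to it after mollification. It gives
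$$0\le\E w_n(X_\tau)\le-\E\tau+C\,\E\int_0^\tau\big(1+|b(X_s)|\big)\1_{\bigcup_{k>n}\Omega_k}(X_s)\,ds .$$
The last term tends to $0$ by dominated convergence. Hence $\E\tau\le0$, a contradiction.
\end{proof}

\end{document}
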